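# Exact melting temperature of a dilute two-dimensional electron solid in Coulomb disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional (2D) lattice electrons with quantum hopping, Coulomb repulsion and random charged impurities in the thermodynamic limit. We prove that, as the electron density tends to zero, the melting of the disorder-induced solid becomes a sharp transition at $T_f=(e^2/\kappa)\sqrt{\pi n_i}$, where $n_i$ is the impurity density and $\kappa$ the dielectric constant. This temperature is independent of the hopping and of the short-distance cutoff. The inverse participation ratio of the thermal density stays positive below $T_f$ and vanishes above it. The logarithm of the number of sites occupied per electron diverges as $1/(T_f-T)$. At fixed filling and large impurity charge $V$, we also find the melting temperature for every participation threshold. It grows as $V\sqrt{\ln V}$, with an explicit coefficient.

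*Introduction and background -* A clean Wigner crystal [1] is thermally fragile. The classical 2D crystal of density $n$ melts at about $(e^2/\kappa)\sqrt{\pi n}/137$ [2], a scale that vanishes at low density. Vu and Das Sarma [3] proposed that charged impurities explain why insulating electron solids are nevertheless seen at much higher temperatures. They diagonalized four electrons on sixteen sites and defined a melting temperature $T_m$ by a threshold on the inverse participation ratio (IPR). Beyond a crossover from Wigner to Anderson behavior, their $T_m$ rises linearly with the impurity charge.

Later work has examined disordered electron solids using molecular dynamics [4,5], a coherent-potential treatment of phonons [6], energetic estimates [7], and Hartree–Fock and Monte Carlo calculations [5,8]. Where these studies assign a melting temperature to the disordered solid, it comes from a chosen criterion applied to a finite system or an approximate theory. To our knowledge, no bulk value has been derived for the interacting quantum Hamiltonian.

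Here we derive one, building on two older ideas. First, the potential of Coulomb impurities in a plane is logarithmically correlated, and a dilute electron gas screens it only at distances of order $\sqrt{n_i}/n$ [9]. Second, a single classical particle in such a potential freezes at a finite temperature [10]. Our contribution is to establish the transition for a finite density of repelling quantum particles. It occurs at $\sqrt2$ times the single-particle freezing temperature.

*Model and theory -* We take the 2D model of Ref. [3], with an isotropic distance and a finite concentration of impurities. There are $N_e=\nu N$ spinless fermions on a torus of $N=L^2$ sites. We let $L\to\infty$ through powers of two at fixed dyadic filling $\nu$. In units of $e^2/\kappa a$, where $a$ is the lattice constant,

$$H=t\sum_{\langle xy\rangle}(c_x^\dagger c_y+{\rm h.c.})+\frac12\sum_{x\ne y}U(x-y)(n_x-\nu)(n_y-\nu)-\sum_x\phi(x)n_x ,\tag{1}$$

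$$U=\frac1D,\qquad \phi(x)=\sum_z\frac{\zeta_z}{D(x-z)+\delta},\qquad D(x)^2=\sum_{\mu=1,2}\Big(\frac L\pi\sin\frac{\pi x_\mu}L\Big)^2 .$$

Here $\delta>0$ and $\zeta_z=V(q_z-\mathbb Eq_z)$. The $q_z$ are independent, identically distributed and bounded, with variance $s_q^2>0$. This covers both dilute point charges and charges drawn uniformly from an interval. Subtracting $\nu$ and $\mathbb Eq_z$ only shifts $H$ by a constant.

Let $\rho_x=\langle n_x\rangle_T$ be the canonical thermal density, and let $f$ be the disorder-averaged free energy per electron. Define

$${\rm IPR}=\frac{N_e^{-1}\sum_x\mathbb E\rho_x^2-\nu}{1-\nu},\qquad \mathcal S=-\frac1{N_e}\sum_x\mathbb E[\rho_x\ln\rho_x].\tag{2}$$

This is the IPR of Ref. [3], averaged over disorder and shifted by a constant so that it vanishes for a uniform density. The quantity $e^{\mathcal S}$ is the effective number of sites occupied per electron. For a threshold $0<\theta<1$, set $T_m(\theta)=\sup\{T:{\rm IPR}\ge\theta\}$, with $T_m=0$ if the set is empty. Finally, put

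$$T_f=\sqrt\pi\,s_qV,\qquad \Lambda=\ln(1/\nu).\tag{3}$$

The thermodynamic limit is always taken first: every bound below holds for all sufficiently large $L$.

*Results and discussion -* Our main result concerns low filling at arbitrary fixed couplings.

**Theorem 1.** *Fix $t$, $\delta$, $V>0$ and the law of $q_z$. There are constants $c,C,\varepsilon_0>0$ such that the following holds for all sufficiently small $\nu$.*

*(a) Solid. If $T=(1-\varepsilon)T_f$ with $\Lambda^{-1/2}\le\varepsilon<1$, then*

$$e^{-C/\varepsilon}-\nu\le{\rm IPR}\le\frac{C}{\ln(1/\varepsilon)},\qquad \mathcal S\le \frac C\varepsilon ,\tag{4}$$

*and $\mathcal S\ge c/\varepsilon$ when $\varepsilon\le\varepsilon_0$. Moreover, uniformly in $\varepsilon$,*

$$f=-T_f\Big[2\Lambda-\tfrac32\ln\Lambda+2\ln(1/\varepsilon)\Big]+O(1).\tag{5}$$

*(b) Liquid. Fix $T_1>T_f$, on which the constants and the required smallness of $\nu$ may now depend. Uniformly for $T\ge T_1$,*

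$${\rm IPR}\le\frac C\Lambda,\qquad \mathcal S=\Big(1-\frac{T_f^2}{T^2}\Big)\Lambda+O(\sqrt\Lambda),\qquad f=-\Big(T+\frac{T_f^2}T\Big)\Lambda+O(T).\tag{6}$$

It follows at once that, for every $\theta$,

$$T_f\Big(1-\frac{C}{\ln(1/\theta)}\Big)\le\liminf_{\nu\to0}T_m(\theta)\le\limsup_{\nu\to0}T_m(\theta)\le T_f .\tag{7}$$

Thus $T_f$ bounds the dilute melting temperature for every threshold, and it is the limit as the threshold is lowered. It can also be defined without any threshold, since $\lim_{\nu\to0}f/\Lambda$ has a discontinuous second derivative at $T_f$. The IPR vanishes continuously at the transition, while $e^{\mathcal S}$ has an essential singularity.

Equation (3) is linear in $V$, like the numerical result of Ref. [3], and it supplies the exact slope. It holds for every $V>0$, so no minimum disorder strength survives in the dilute bulk system.

The value of $T_f$ has a simple heuristic explanation. Impurities within the screening length $1/\nu$ produce a potential of variance $2T_f^2\Lambda$. The Boltzmann weight selects wells of depth $2T_f^2\Lambda/T$, which make up a fraction $\nu^{T_f^2/T^2}$ of the sites. Above $T_f$ these wells far outnumber the electrons, and below $T_f$ there are too few of them. The difficulty is that deep wells cluster on all length scales and the electrons in them repel. The proof controls this repulsion to within a bounded energy per electron.

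Our second result treats the opposite order of limits. Let $G$ be a standard Gaussian and $r_\tau=[1+e^{-(G+\mu)/\tau}]^{-1}$, with $\mu$ fixed by $\mathbb Er_\tau=\nu$. The function

$$I_\nu(\tau)=\frac{\mathbb Er_\tau^2-\nu^2}{\nu(1-\nu)}$$

decreases strictly from 1 to 0 as $\tau$ goes from $0$ to $\infty$.

**Theorem 2.** *Fix $\nu\in(0,1)$, $t$, $\delta$ and the law of $q_z$. For every $0<\theta<1$, as $V\to\infty$,*

$$T_m(\theta)=[1+o(1)]\;I_\nu^{-1}(\theta)\;s_qV\sqrt{2\pi\ln V}.\tag{8}$$

This includes the quarter filling and the threshold used in Ref. [3]. At fixed filling, the linear law therefore acquires a factor $\sqrt{\ln V}$ in a large 2D system. The factor comes from distant impurities, which a $4\times4$ cluster does not contain.

Both theorems are proved in the Supplemental Materials.

*Relation to 2D experiments -* For charges $\pm e$ in equal numbers with total density $n_i$, Eq. (3) reads

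$$k_BT_f=\frac{e^2}{\kappa}\sqrt{\pi n_i}.\tag{9}$$

The same formula holds for charges of one sign when $n_ia^2\ll1$. The hopping enters the proof of Theorem 1 only through its norm, so an orbital magnetic field does not change $T_f$. For GaAs with $n_i=10^9\,{\rm cm}^{-2}$, Eq. (9) gives about 7 K, far above the clean-crystal estimate of about 10 mK quoted in Ref. [3].

This number is an asymptotic scale rather than a prediction for a particular sample. The transition is sharp only as $\nu\to0$, the convergence is logarithmic, and we have not evaluated the constants. The model has no screening gate. The words solid and liquid refer to the equilibrium density, and we make no claim about conductance or crystalline order.

*Conclusion -* Charged impurities give the dilute 2D electron solid a melting temperature that remains finite as the electron density vanishes, and that temperature is given by Eq. (9). This establishes in the bulk the enhancement proposed in Ref. [3]. The mechanism relies on the logarithmic variance of the 2D potential, which is absent in a chain. The precise rate at which the IPR vanishes at $T_f$ remains open, since the two bounds in Eq. (4) do not match.

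---

# Supplemental Materials

The barrier estimates below adapt methods for branching random walks [11,12]. The truncation in Sec. II follows an idea from multiplicative chaos [13].

Constants $c,C>0$ are independent of $\nu$, $L$, $T$ and the site. We write $X\asymp Y$ if $c\le X/Y\le C$. The Berry–Esseen theorem is used in two forms. Consider a sum of independent centered variables with total variance $s^2$ and total third absolute moment $m_3$. Its distribution function is within $Cm_3/s^3$ of the Gaussian one, and it can be coupled to that Gaussian with mean absolute error at most $Cm_3/s^2$ [14].

## I. Scale decomposition and Coulomb energy

**Entropy.** Define a probability measure $p$ on pairs (site, impurity configuration) by $\mathbb E_pF=N_e^{-1}\sum_x\mathbb E[\rho_xF_x]$. Then $\mathcal S=-\mathbb E_p\ln\rho$, and Jensen's inequality gives

$$e^{-\mathcal S}-\nu\le{\rm IPR}\le\mathbb E_p\rho.\tag{S1}$$

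Any reference density $\sigma^0_x>0$ with $\mathbb E\sigma_x^0\le\nu$ similarly defines a measure $p^0$ of mass at most one. The relative entropy $\mathcal K=\mathbb E_p\ln(\rho/\sigma^0)$ is nonnegative and obeys the standard inequalities

$$p(E)\ln\frac1{p^0(E)}\le\mathcal K+\ln2,\qquad \mathbb E_pF\le\mathcal K+\ln\mathbb E_{p^0}e^F.\tag{S2}$$

By dephasing and subadditivity, the entropy of the Gibbs state is at most $\sum_x\mathsf s(\rho_x)$. Here $\mathsf s$ is the binary entropy, which satisfies $-\rho\ln\rho\le\mathsf s(\rho)\le\rho-\rho\ln\rho$.

**Shells.** Let $B_k(x)$ be the dyadic square of side $2^k$ containing $x$. Let $Q_k(x)$ be its union with its eight neighbors. Shell 1 is $Q_1(x)$, and shell $k\ge2$ is $Q_k(x)\setminus Q_{k-1}(x)$.

Let $\xi_k(x)$ be the contribution of shell $k$ to $\phi(x)$, and put $S_k=\xi_1+\dots+\xi_k$, with $S_0=0$. At fixed $x$ the $\xi_k$ are independent. Each is a sum of order $4^k$ charges with coefficients of order $2^{-k}$. Summing $(D+\delta)^{-2}$ and expanding in cumulants gives, for bounded $\lambda$,

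$${\rm Var}\,S_k=2T_f^2k\ln2+O(1),\qquad \ln\mathbb Ee^{\lambda\xi_k}=\tfrac12\lambda^2{\rm Var}\,\xi_k+O(2^{-k}).\tag{S3}$$

Write $\|\cdot\|$ for the sub-Gaussian norm. Hoeffding's inequality gives $\|\sum_za_z\zeta_z\|\le CV|a|_2$.

We also need an oscillation bound. Let $F(x)=\sum_za(x,z)\zeta_z$ on a square of side $r$. Suppose that $r|\partial_1a|_2$, $r|\partial_2a|_2$ and $r^2|\partial_1\partial_2a|_2$ are at most $\eta$ throughout the square. The difference between $F(x)$ and its value at a corner is bounded by the integrals of $|\partial_1F|$ and $|\partial_2F|$ along two edges, plus the integral of $|\partial_1\partial_2F|$ over the square. Hence

$$\|\max F-\min F\|\le CV\eta.\tag{S4}$$

**Coulomb energy.** Fix $R=2^J\ll L$ and make the Ewald split $U=U_<+U_>$, where

$$U_>=\frac{{\rm erf}(D/R)}D=\frac2{\sqrt\pi}\int_0^{1/R}e^{-u^2D^2}du .$$

The kernel $U_>$ is positive semidefinite, because $D$ is a Euclidean distance for the torus embedded in $\mathbb R^4$. Also $U_>(0)\le C/R$, $U_<\ge0$ and $\sum_{y\ne0}U_<(y)\le CR$.

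Put $E_<=\sum_{x\ne y}U_<(x-y)n_xn_y$, and let $N_B$ be the number of electrons in a square $B$. Since $U_<\ge c2^{-\ell}$ within a square of side $2^\ell\le R$,

$$\sum_{B\text{ of side }2^\ell}2^{-\ell}N_B^2\le N_e+CE_<\qquad(0\le\ell\le J).\tag{S5}$$

**Lemma 1.** *The following bounds hold with $C$ independent of $V$.*

*(a) There is a number $\Xi$, depending only on the impurities, such that*

$$H\ge-\sum_xS_J(x)n_x+\tfrac14E_<-\Xi,\qquad \mathbb E\,\Xi\le CN(\nu+\nu^2R+V^2/R).$$

*(b) Suppose that $\sigma_x\in[0,1]$ depends only on the charges in $Q_J(x)$, and that $\mathbb E\sigma_x=\nu$. Then*

$$N_ef\le\sum_x\mathbb E[-\sigma_xS_J(x)-T\mathsf s(\sigma_x)]+\sum_{0<|x-y|_\infty<4R}U(x-y)\,\mathbb E\sigma_x\sigma_y+(1+T)\,o(N).$$

*Proof.* (a) The hopping term is at least $-4|t|N_e$. At fixed $N_e$, the interaction is at least

$$\tfrac12E_<+\tfrac12\langle n-\nu,U_>(n-\nu)\rangle-CN_e(1+\nu R).$$

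Write $\phi=S_J+U_>\zeta+\phi'$. Completing the square bounds $\frac12\langle n-\nu,U_>(n-\nu)\rangle-\langle n-\nu,U_>\zeta\rangle$ below by $-\frac12\langle\zeta,U_>\zeta\rangle$, whose mean is at least $-CNV^2/R$. The leftover term $\nu\sum_x(U_>\zeta)(x)$ has mean zero and goes into $\Xi$.

On a dyadic square $B$ of side $R$, the set $Q_J(x)$ is fixed. The kernel of $\phi'$ equals $-U_>$ inside this set and $U_<-\delta/[D(D+\delta)]$ outside it. This kernel, and its derivatives of order $j\le2$ multiplied by $R^j$, are bounded by $CR/(R+D)^2$, which has bounded $\ell^2$ norm. Thus (S4) gives $\mathbb E\max_B\phi'^2\le CV^2$. Now

$$\sum_x\phi'(x)n_x\le\sum_B\Big[\frac{\eta N_B^2}R+\frac R{4\eta}\max_B\phi'^2\Big].$$

For a small constant $\eta$, (S5) bounds the first part by $\frac14E_<+CN_e$. The second part has mean at most $CNV^2/R$.

(b) Occupy the sites independently with probabilities $\sigma_x$. The hopping has zero expectation. Charges outside $Q_J(x)$ are independent of $\sigma_x$, so $\mathbb E\sigma_x\phi(x)=\mathbb E\sigma_xS_J(x)$. The mean interaction is $\frac12\sum_{x\ne y}U\,{\rm Cov}(\sigma_x,\sigma_y)$, and the covariance vanishes for $|x-y|_\infty\ge4R$.

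To obtain exactly $N_e$ particles, add or remove $M$ of them by a fixed rule. At fixed $R$ we have $\mathbb EM^2=O(N)$. This has three effects.

- The entropy falls by at most $(\mathbb EM+1)\ln(N+1)$.
- The impurity energy changes by at most $\sqrt M|\phi|_2$, where $\mathbb E|\phi|_2^2=O(N\ln L)$.
- The interaction changes by $O(M^{3/4}N^{1/2}+M^{3/2})$ in the mean. Indeed, the Ewald split with $R=1$ shows that $U$ is positive definite when given a large enough constant diagonal. In the resulting norm, the change of configuration has square at most $CM^{3/2}$, and $n-\nu$ has mean square $O(N)$.

All three changes have mean $o(N)$. The Gibbs variational principle completes the proof. ∎

In Secs. II–V we take $J=\lfloor\log_2(c_0/\nu)\rfloor$, where the small constant $c_0$ is fixed in Sec. V. Then $R\asymp1/\nu$ and $\mathbb E\,\Xi\le CN_e$.

## II. The liquid: proof of Theorem 1(b)

Put $\beta=1/T$, $\gamma=(T_f/T)^2$ and $\eta=\frac12(1-T_f^2/T_1^2)$, so that $\gamma\le1-2\eta$. Choose

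$$\sigma_x^0=\nu\,e^{\beta S_J(x)}/\mathbb Ee^{\beta S_J(x)}.$$

By (S3), the denominator is $\asymp\nu^{-\gamma}$. Lemma 1(a) therefore gives

$$f/T\ge\mathcal K-(1+\gamma)\Lambda-C.\tag{S6}$$

For the upper bound, restrict $\sigma^0_x$ to the event

$$\beta[S_J(x)-S_k(x)]\le(2\gamma+\eta)(J-k)\ln2+K\qquad(0\le k<J).$$

Under the law reweighted by $e^{\beta S_J(x)}$, Chernoff's bound and (S3) show that the $k$th condition fails with probability at most $Ce^{-uK}2^{(\gamma u^2-u\eta)(J-k)}$. Take $u=\eta/2$ and $K$ large. The whole event then has reweighted probability at least $1/2$.

Rescale the restricted density to have mean $\nu$ and call it $\sigma_x$. It satisfies

$$\sigma_x\le2\sigma^0_x,\qquad \sigma_x\le C\nu\,2^{(\gamma+\eta)(J-k)}\frac{e^{\beta S_k(x)}}{\mathbb Ee^{\beta S_k(x)}}.$$

The case $k=0$ shows that $\sigma_x\le C\nu^\eta\le1$.

If $2^{k+2}\le|x-y|_\infty<2^{k+3}$ with $k\geq1$, then ${\rm Cov}(S_J(x),S_k(y))=O(1)$. Use the first bound at $x$, the second at $y$, and the cumulant expansion. This gives

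$$\mathbb E\sigma_x\sigma_y\le C\nu^22^{(\gamma+\eta)(J-k)}.$$

For $|x-y|_\infty<8$ we simply use $\mathbb E\sigma_x\sigma_y\le\nu$. The pair sum in Lemma 1(b) is thus, per site, at most

$$C\nu+C\nu^2\sum_k2^k2^{(1-\eta)(J-k)}\le C\nu.$$

Hence $f/T\le-(1+\gamma)\Lambda+C$. With (S6), this proves the formula for $f$ and shows that $\mathcal K\le C$.

For $|u|\le1$, (S3) gives

$$\mathbb E_{p^0}(\sigma^0)^u\asymp\nu^{u(1-\gamma)-\gamma u^2}.\tag{S7}$$

Apply the second inequality in (S2) to $F=\pm\Lambda^{-1/2}[\ln\sigma^0+(1-\gamma)\Lambda]$. Since $\mathcal S=-\mathcal K-\mathbb E_p\ln\sigma^0$, this proves the formula for $\mathcal S$.

Finally, let $E=\{\rho_x>\nu^{\eta/4}\}$. By (S7) with $u=\eta/2$, we have $p^0(\sigma^0>\nu^{\eta/2})\le C\nu^c$. On the rest of $E$ we have $\sigma^0\le\nu^{\eta/4}\rho$. So $p^0(E)\le C\nu^c$, and (S2) gives $p(E)\le C/\Lambda$. Therefore ${\rm IPR}\le\nu^{\eta/4}+C/\Lambda$. ∎

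## III. Random-walk estimates

Call a walk $W_j=\eta_1+\dots+\eta_j$ *regular* if its steps are independent and

$$\mathbb Ee^{|\eta_j|}\le C,\qquad {\rm Var}\,\eta_j\ge c,\qquad \Big|\sum_{j\in I}\mathbb E\eta_j\Big|\le C\ \text{ for every interval }I.$$

Regularity is preserved by reversing the order of the steps, changing their sign, or passing to a block of steps.

**Lemma 2.** *Let $b,u,w\ge0$ and $H_j=b\ln\min(j+1,m-j+1)$. For a regular walk,*

$$\mathbb P\big(u+W_j\ge-H_j\ \forall j\le m,\ \ u+W_m\in[w,w+1]\big)\le C_b\frac{(1+u)(1+w)}{(1+m)^{3/2}}.$$

*Proof.* Centering the steps shifts $u$ and $w$ by bounded amounts, so assume mean zero. Let $\tau$ be the first time that $u+W_j<0$.

Put $g(x)=x+A-e^{-x/4}$. For any step $\eta$ and any $x\ge0$, we have $\mathbb Eg(x+\eta)\le g(x)-ce^{-x/4}$. The negative part of $g(y)$ is at most $\delta_Ae^{-y/2}$, where $\delta_A\to0$ as $A\to\infty$. For large $A$, it follows that $g(u+W_j)1_{\tau>j}$ is a supermartingale. Thus $\mathbb E[u+W_m;\tau>m]\le u+A$.

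Both $(u+W_m)_+$ and $1_{\tau>m}$ are increasing functions of the independent steps, so they are positively correlated by Harris's inequality [15]. Since $\mathbb E(W_m)_+\ge c\sqrt m$, we obtain

$$\mathbb P(\tau>m)\le C(1+u)/\sqrt m.\tag{S8}$$

For $b=0$, apply (S8) to the first third of the walk and to the reversed last third. Given these two parts, the sum of the middle third must fall in a unit interval. By Berry–Esseen, this has probability at most $C/\sqrt m$. Multiplying the three bounds proves the case $b=0$.

For $b>0$, suppose that the minimum of $u+W$ is attained at time $j$ and lies in $[-v-1,-v)$, for an integer $0\le v\le H_j$. Apply the case $b=0$ before and after time $j$. Summing over $v$ and $j$ gives at most

$$C(1+u)(1+w)\sum_j\frac{(1+H_j)^3}{(1+j)^{3/2}(1+m-j)^{3/2}},$$

which has the required order. ∎

**The tilted potential.** From now on, define $\gamma$, $\lambda$ and $\alpha$ by

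$$\gamma=(\lambda T_f)^2=1-\frac{3\log_2J}{2J},\qquad \alpha=2\lambda T_f^2\ln2 .$$

Then $\lambda<1/T_f$, and

$$\mu_0:=\alpha J=T_f\big(2\Lambda-\tfrac32\ln\Lambda\big)+O(1).$$

Since $J^{m/J}\le Cm$ for $1\le m\le J$,

$$2^{-\gamma m}m^{-3/2}\le C2^{-m},\qquad 2^{-\gamma J}J^{-3/2}=2^{-J}.\tag{S9}$$

Let $\mathbb P^\lambda$ reweight each shell by $e^{\lambda\xi_k}$. The charges remain independent under this law. The tilted mean of $\xi_k$ is $\lambda{\rm Var}\,\xi_k+O(2^{-k})$, so by (S3) the steps $\xi_k-\alpha$ form a regular walk. For a block of $m$ steps with sum $Z$, and any function $F\ge0$ of that block,

$$\mathbb E[e^{\lambda Z}F]\asymp2^{-\gamma m}\,\mathbb E^\lambda F.\tag{S10}$$

We will modify the steps in three ways below. Regularity and (S10) survive provided that:

- the steps stay independent, with bounded exponential moments and tilted variances bounded below;
- the changes in $\ln\mathbb Ee^{\lambda\xi_k}$ and in the tilted means have bounded absolute sum.

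Put

$$d_k=\min(k,J+1-k),\qquad h_k=8T_f\ln d_k,\qquad Z_k=\sum_{j=k}^J(\xi_j-\alpha).$$

For large $J$ we have $(1+h_k)e^{-\lambda h_k}\le Cd_k^{-6}$.

**Lemma 3.** *There is a constant $K$ such that, for $1\le\omega\le\sqrt J$, the event*

$$A_x=\{Z_k(x)\le K-h_k\ \forall k,\ \ Z_1(x)\ge-\omega-K\}$$

*satisfies $\mathbb P^\lambda(A_x)\ge c\,\omega^2J^{-3/2}$.*

*Proof.* Let $X_j$ be the centered tilted walk, with steps taken in the order $1,\dots,J$, started at an integer $1\le u\le\omega$. Let $\tau$ be its first negative time, and put $m=\lfloor J/2\rfloor$. Optional stopping and (S8) give

$$\mathbb E^\lambda[X_m;\tau>m]\ge u,\qquad \mathbb E^\lambda[X_m^2;\tau>m]\le u^2+C\sum_{j<m}\mathbb P^\lambda(\tau>j)\le Cu\sqrt J.$$

By (S8), values $X_m<c\sqrt J$ contribute at most $u/4$ to the first expectation. By the second bound, so do values $X_m>C\sqrt J$. Hence, with probability at least $cu/\sqrt J$, we have $\tau>m$ and $X_m\in[c\sqrt J,C\sqrt J]$.

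The remaining steps can be coupled to independent Gaussians with total mean error $O(2^{-J/2})$. Consider a Brownian motion started at height $\asymp\sqrt J$ and run for a time $\asymp J$. By the reflection principle, it stays above 1 and ends in $[2,3]$ with probability at least $c/J$. Therefore

$$\mathbb P^\lambda(\tau>J,\ X_J\in[1,4])\ge cuJ^{-3/2}.$$

At most four of these events, indexed by $u$, can occur together. Summing over $u$ shows that, for some constant $K_1$, the event $\{Z_k\le K_1\ \forall k,\ Z_1\ge-\omega-K_1\}$ has probability at least $c\omega^2J^{-3/2}$.

Now discard the paths for which $Z_k>K_1-h_k$ at some $k$ with $d_k\ge j_0$. Applying Lemma 2 on both sides of $k$ bounds their probability by

$$C\omega^2J^{-3/2}\sum_{d\ge j_0}(\ln d)^3d^{-3/2}.$$

For large fixed $j_0$, this is at most half of the total. Take $K=K_1+8T_f\ln j_0$. ∎

## IV. The solid: lower bound on the free energy

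We show that the repulsion removes the advantage of large clusters of deep wells.

First we make each step constant on small squares. For a large fixed integer $k_0$, put

$$\ell_k=\max\Big\{0,\ \min_{k\le j\le J}\lfloor j-k_0-2\log_2d_j\rfloor\Big\},\qquad \xi_k^+(x)=\max_{y\in B_{\ell_k}(x)}\xi_k(y).$$

The sequence $\ell_k$ is nondecreasing. Since $d_j\le d_k(1+j-k)$, it satisfies $2^{\ell_k}\ge c2^kd_k^{-2}$.

All points of $B_{\ell_k}(x)$ have the same $k$th shell, so the $\xi_k^+(x)$ are independent. If $\ell_k=0$, then $\xi_k^+=\xi_k$. Otherwise (S4) gives

$$\|\xi_k^+-\xi_k\|\le C2^{\ell_k-k}\le C2^{-k_0}d_k^{-2}.$$

These errors are small and summable. By Hölder's inequality, regularity and (S10) therefore hold for $\xi_k^+-\alpha$ under its own tilt.

The sum $Z_k^+=\sum_{j\ge k}(\xi_j^+-\alpha)$ is constant on dyadic squares of side $2^{\ell_k}$. Define

$$\psi=\max\{0,\ \max_k(Z_k^+-h_k)\},\qquad \Delta=\psi-Z_1^+ .$$

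Since $h_1=0$, we have $\Delta\ge0$. Also

$$S_J\le\mu_0+\psi-\Delta.\tag{S11}$$

**The repulsion absorbs $\psi$.** Let $\psi_k=Z_k^+-h_k$ if this number is positive and is at least $Z_j^+-h_j$ for every $j>k$. Let $\psi_k=0$ otherwise. Then $\psi\le\sum_k\psi_k$, and $\psi_k$ is constant on squares of side $2^{\ell_k}$.

Suppose that $\psi_k>0$, and put $m=J+1-k$. For $i<m$, the partial sums starting at step $k$ obey

$$Z_k^+-Z_{k+i}^+\ge h_k-h_{k+i}\ge-8T_f\ln\min(i+1,m-i+1).$$

The full sum equals $h_k+\psi_k$. Lemma 2, (S9) and (S10) give

$$\mathbb E\psi_k^2\le C2^{-m}\sum_{u\ge0}(1+u)^2(1+h_k+u)e^{-\lambda(h_k+u)}\le C2^{k-J}d_k^{-6}.$$

Summing over squares of side $2^{\ell_k}$, we have

$$\sum_x\psi_k(x)n_x\le\sum_B\Big[\frac{\eta N_B^2}{d_k^2\,2^{\ell_k}}+\frac{d_k^2\,2^{\ell_k}}{4\eta}\psi_k(B)^2\Big].$$

Now sum over $k$. For a small constant $\eta$, (S5) bounds the first part by $\frac14E_<+CN_e$. The second part has mean at most

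$$CN\sum_kd_k^2\,2^{-\ell_k}2^{k-J}d_k^{-6}\le CN2^{-J}\sum_kd_k^{-2}\le CN_e.$$

Combining this with Lemma 1(a) and (S11) gives, for $T\le T_f$,

$$f\ge-\mu_0+\mathbb E_p\Delta-T\mathcal S-C.\tag{S12}$$

**Few sites have small $\Delta$.** Suppose that $\psi\in[u,u+1)$ and $\Delta\in[w,w+1)$. The walk $u+1-Z_k^+$, read from $k=J$ down to $k=1$, stays above $-h_k$ and ends in $(w,w+2)$. By Lemma 2, (S9) and (S10), this has probability at most

$$C2^{-J}(1+u)(1+w)e^{\lambda(w-u)}.$$

Let $T'=(1-\varepsilon')T_f$ with $0<\varepsilon'<1$. Then $1/T'-\lambda\ge\varepsilon'/T_f$. Summing over $u$ and $w$ gives

$$\mathbb Ee^{-\Delta/T'}\le C\nu/\varepsilon'^2 .$$

For a small constant $c_1\le1$, we may therefore use $\sigma^0_x=c_1\varepsilon'^2e^{-\Delta(x)/T'}$ as a reference density. Its relative entropy $\mathcal K'$ satisfies

$$\mathbb E_p\Delta=T'\big[\mathcal K'+\mathcal S+\ln(c_1\varepsilon'^2)\big].$$

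Substituting into (S12), we obtain, for every $0<T'<T_f$,

$$f\ge-\mu_0+2T_f\ln\varepsilon'+T'\mathcal K'+(T'-T)\mathcal S-C.\tag{S13}$$

## V. The solid: trial state and proof of Theorem 1(a)

Put $\omega=1/\varepsilon$. For small $\nu$, we have $\omega\le\sqrt\Lambda\le\sqrt J$. Define

$$\sigma_x=\nu\,\frac{e^{\lambda Z_1(x)}1_{A_x}}{\mathbb E[e^{\lambda Z_1(x)}1_{A_x}]}.$$

Lemma 3, (S9) and (S10) give

$$\sigma_x\le C\nu2^J\omega^{-2}e^{\lambda Z_1(x)}1_{A_x}.\tag{S14}$$

Since $Z_1\le K$ on $A_x$, a small enough $c_0$ ensures that $\sigma_x\le1$.

We have $0\le1-\lambda T\le\varepsilon+C\ln J/J\le C\varepsilon$. On $A_x$, it follows that

$$-S_J+T\ln\sigma_x\le-\mu_0-(1-\lambda T)Z_1-2T\ln\omega+C\le-\mu_0+2T_f\ln\varepsilon+C.\tag{S15}$$

The last step uses $-Z_1\le\omega+K$ and the boundedness of $\varepsilon\ln\varepsilon$.

It remains to bound the pair sum in Lemma 1(b). We claim that

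$$\mathbb E\sigma_x\sigma_y\le C\nu\,2^{-k}d_k^{-6}\quad\text{if}\quad 2^{k+2}\le|x-y|_\infty<2^{k+3},\ \ 1\le k<J.\tag{S16}$$

**Step 1: bound $\sigma_y$ using only the charges in $Q_k(y)$.** Put $W_j=S_j(y)-j\alpha$, so that $Z_1(y)=Z_{k+1}(y)+W_k$. For an integer $v\geq0$, let $I_v$ be the event that the walk $v+1-(W_k-W_j)$, read from $j=k$ down to $j=0$, stays nonnegative and ends at or below $\omega+2K+1$.

On $A_y$, the event $I_v$ occurs for $v=\lfloor K-Z_{k+1}(y)\rfloor\ge\lfloor h_{k+1}\rfloor$. Hence

$$\sigma_y\le\tilde\sigma_y:=C\omega^{-2}\sum_{v\ge\lfloor h_{k+1}\rfloor}e^{-\lambda v}e^{\lambda W_k}1_{I_v}.$$

Lemma 2, summed over the endpoint, together with (S9) and (S10), gives $\mathbb E[e^{\lambda W_k}1_{I_v}]\le C2^{-k}(1+v)\omega^2$. Therefore

$$\mathbb E\tilde\sigma_y\le C2^{-k}d_k^{-6}.\tag{S17}$$

**Step 2: average $\sigma_x$ over the other charges.** The square $Q_k(y)$ meets only shells $k+1,\dots,k+4$ of $x$, and it fills at most a third of each. Let $Y_1,\dots,Y_4$ be its contributions to these four steps, and put $Y=\sum_i|Y_i|$.

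Deleting these contributions leaves a walk $\tilde Z$ that is independent of the charges in $Q_k(y)$. It is regular under its own tilt and obeys (S10). On $A_x$, it stays below $K+Y$ and ends above $-\omega-K-Y$. By (S14) and Lemma 2,

$$\mathbb E[\sigma_x\mid\zeta|_{Q_k(y)}]\le C\nu\,\omega^{-2}e^{\lambda Y}(1+Y)(\omega+Y)^2\le C\nu\,e^{(\lambda+1)Y}.$$

**Step 3: combine the two bounds.** The factor $e^{(\lambda+1)Y}$ is at most a sum of sixteen exponentials of linear forms in the charges of $Q_k(y)$. These forms have coefficients $O(2^{-k})$.

Each such exponential has bounded mean and reweights the charges independently. In shell $i\le k$ of $y$, the linear form has sub-Gaussian norm $O(2^{i-k})$. It therefore changes the log moment generating function and the tilted mean of step $i$ by $O(2^{i-k})$, and it leaves the variance bounded below. These changes are summable, so (S17) still holds with the exponential inserted. This proves (S16).

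At scale $k$ there are $O(4^k)$ sites $y$, each with $U\le C2^{-k}$. Pairs with $|x-y|_\infty<8$ contribute at most $C\nu$ per site. The pair sum per site is thus at most $C\nu(1+\sum_kd_k^{-6})\le C\nu$. Lemma 1(b) and (S15) now give

$$f\le-\mu_0+2T_f\ln\varepsilon+C.\tag{S18}$$

**Completion of the proof.** Equation (S18), together with (S13) at $T'=T$, proves Eq. (5). For general $T'$, the two bounds give

$$T'\mathcal K'+T_f(\varepsilon-\varepsilon')\mathcal S\le2T_f\ln(\varepsilon/\varepsilon')+C.$$

We make three choices of $\varepsilon'$.

- Taking $\varepsilon'=\varepsilon/2$ gives $\mathcal S\le C/\varepsilon$. The lower bound on the IPR then follows from (S1).
- Taking $\varepsilon'=A\varepsilon$, with $A$ a large constant and $\varepsilon\le\varepsilon_0=1/(2A)$, gives $(A-1)\varepsilon\mathcal S\ge2\ln A-C\ge1$.
- Taking $\varepsilon'=\varepsilon\le1/2$ gives $\mathcal K'\le C$. Since $\sigma^0\le\varepsilon^2$, the event $E=\{\rho_x>\varepsilon\}$ has $p^0(E)\le\varepsilon$. By (S2), $p(E)\le C/\ln(1/\varepsilon)$. Hence ${\rm IPR}\le\varepsilon+p(E)\le C/\ln(1/\varepsilon)$.

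For $\varepsilon>1/2$, the upper bound on the IPR is trivial. ∎

## VI. Strong disorder at fixed filling: proof of Theorem 2

Take $J=\lfloor\log_2V\rfloor$ and $\Phi=s_qV\sqrt{2\pi\ln V}$. The error terms in both parts of Lemma 1 are now $O(VN)$. Use the trial density

$$\sigma_x=\big[1+e^{-(S_J(x)+\mu_x)/T}\big]^{-1},$$

where the number $\mu_x$ is fixed by $\mathbb E\sigma_x=\nu$.

Let ${\rm KL}(\rho\Vert\sigma)$ denote the binary relative entropy. Direct substitution gives

$$[-\rho S_J-T\mathsf s(\rho)]-[-\sigma S_J-T\mathsf s(\sigma)]=T\,{\rm KL}(\rho\Vert\sigma)+\mu_x(\rho-\sigma).$$

Translation invariance gives $\mathbb E\rho_x=\nu$, so the last term has mean zero. Lemma 1 and Pinsker's inequality then imply

$$\frac1N\sum_x\mathbb E(\rho_x-\sigma_x)^2\le\frac{CV}T+o_{L\to\infty}(1).$$

For any fixed $\tau_0>0$, this tends to zero as $V\to\infty$, uniformly for $T\ge\tau_0\Phi$.

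We have ${\rm Var}\,S_J=\Phi^2+O(V^2)$, and the summands of $S_J$ have total third absolute moment $O(V^3)$. Thus $S_J(x)/\Phi$ can be coupled to a standard Gaussian $G$ with mean error tending to zero, uniformly in $x$.

Put $\tau=T/\Phi\ge\tau_0$. Replacing $S_J/\Phi$ by $G$ changes $\sigma_x$ in $L^1$ by at most the coupling error divided by $4\tau_0$. Readjusting the chemical potential to restore the mean is a monotone change, so it costs no more than that. Consequently,

$${\rm IPR}-I_\nu(T/\Phi)\to0\qquad\text{uniformly for }T\ge\tau_0\Phi .$$

Finally, let $\tau_1<\tau_2$. As functions of $G$, $r_{\tau_1}$ and $r_{\tau_2}$ cross exactly once, at a common value $r_*$. Their means agree, so

$$\mathbb E(r_{\tau_1}^2-r_{\tau_2}^2)=\mathbb E\big[(r_{\tau_1}-r_{\tau_2})(r_{\tau_1}+r_{\tau_2}-2r_*)\big]>0.$$

Thus $I_\nu$ is strictly decreasing. It is also continuous, with limits 1 and 0 as $\tau\to0$ and $\tau\to\infty$. Choosing $\tau_0<I_\nu^{-1}(\theta)$ proves Eq. (8). ∎

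## References

[1] E. Wigner, Phys. Rev. **46**, 1002 (1934).

[2] C. C. Grimes and G. Adams, Phys. Rev. Lett. **42**, 795 (1979).

[3] D. Vu and S. Das Sarma, Phys. Rev. B **106**, L121103 (2022); arXiv:2110.06229.

[4] C. Reichhardt and C. J. O. Reichhardt, arXiv:2211.11911.

[5] S. Das Sarma and H. Pan, arXiv:2610.06371.

[6] M. Hammam, C. Lewandowski, V. Dobrosavljević, and S. Joy, arXiv:2512.07932.

[7] S. Joy and B. Skinner, arXiv:2502.11235.

[8] S. Das Sarma, arXiv:2611.01899.

[9] V. A. Gergel' and R. A. Suris, Sov. Phys. JETP **48**, 95 (1978); A. L. Efros, F. G. Pikus, and V. G. Burnett, Phys. Rev. B **47**, 2233 (1993). For a logarithmic expansion in graphene, see M. M. Fogler, arXiv:0810.1755.

[10] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988); D. Carpentier and P. Le Doussal, Phys. Rev. E **63**, 026110 (2001); L.-P. Arguin and O. Zindy, arXiv:1203.4216.

[11] M. Bramson, Commun. Pure Appl. Math. **31**, 531 (1978).

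[12] For the near-critical regime on trees, see T. Alberts and M. Ortgiese, arXiv:1205.0737, and M. Pain, arXiv:1703.09792.

[13] N. Berestycki, Electron. Commun. Probab. **22**, no. 27 (2017).

[14] L. Goldstein, Ann. Probab. **38**, 1672 (2010).

[15] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
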